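\documentclass{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\SH}{\textsc{SubHam}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\bigoh}{\mathcal{O}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\title{Two-Page Book Embedding Is Hard at Maximum Degree Seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deciding whether a graph has a two-page book embedding is \NP-complete, but the answer is always positive for several classes of sparse planar graphs. We show that hardness sets in very close to these classes. The problem is \NP-complete, and has no $2^{o(\sqrt n)}$ algorithm under the Exponential Time Hypothesis, for planar graphs of maximum degree seven and for $2$-degenerate planar graphs. The same holds for triconnected planar graphs of maximum degree eight whose separating triangles contain only vertices of degree six. Together with a theorem of Hoffmann and Klemz, this gives a complete dichotomy for triconnected graphs by the degrees on separating triangles. Finally, we prove that the counting argument behind the bounds seven and eight cannot work for smaller degrees. Maximum degree six is left undecided.
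\end{abstract}

\section{Introduction}

A two-page book embedding places the vertices of a graph on a line and draws each edge above or below that line, without crossings. Such an embedding exists exactly when the graph is \emph{subhamiltonian}, that is, a subgraph of a planar Hamiltonian graph~\cite{BK}. Recognizing these graphs is \NP-complete~\cite{Wig}. Ganian, M\"uller, Ordyniak, Paesani and Rychlicki~\cite{GMOPR} solved the problem in time $2^{\bigoh(\sqrt n)}$, which is optimal under the Exponential Time Hypothesis (ETH).

A parallel line of work looks for planar graphs on which no such algorithm is needed. Two pages suffice for bipartite planar graphs~\cite{FOP}, for plane graphs without separating triangles~\cite{KO}, and for graphs of treewidth two~\cite{RV}. They also suffice for planar graphs of maximum degree three, by Heath~\cite{Heath}, and four, by Bekos, Gronemann and Raftopoulou~\cite{BGR}. Hoffmann and Klemz~\cite{HK} proved that a triconnected planar graph is subhamiltonian if every vertex on a separating triangle has degree at most five.

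On the negative side, there are non-subhamiltonian planar graphs of maximum degree seven, due to Bauern\"oppel~\cite{Bau}, and Hoffmann and Klemz gave examples in which their bound five is replaced by six. Such examples do not determine the complexity of recognition, since a class with no-instances may still have an easily tested obstruction. To our knowledge, hardness was not known under either restriction.

\subparagraph{Contribution.}
We prove that the problem has its full complexity already at these two bounds, and also on very sparse graphs.

\begin{theorem}\label{thm:main}
On each of the following classes, deciding whether an $n$-vertex graph has a two-page book embedding is \NP-complete, and cannot be done in time $2^{o(\sqrt n)}$ unless the ETH fails:
\begin{enumerate}[(a)]
\item planar graphs of maximum degree $7$, even subdivisions of triconnected graphs;
\item triconnected planar graphs of maximum degree $8$ whose separating triangles are pairwise disjoint and contain only vertices of degree $6$;
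\item $2$-degenerate planar graphs.
\end{enumerate}
\end{theorem}

The algorithm of~\cite{GMOPR} is therefore optimal on all three classes. Part~(b) and the theorem of Hoffmann and Klemz give a complete classification.

\begin{corollary}
Fix $D$, and consider the triconnected planar graphs in which every vertex on a separating triangle has degree at most $D$. If $D\le5$, they all have two-page book embeddings. If $D\ge6$, deciding whether such an embedding exists is \NP-complete.
\end{corollary}

Part~(c) is best possible as well, since $1$-degenerate graphs are forests. Every subgraph of a $2$-degenerate graph with $m\ge2$ vertices has at most $2m-3$ edges. So the theorem for maximum degree four does not extend to graphs in which every subgraph has average degree below four.

The main tool is a \emph{gate}: a plane graph with many ports that a Hamiltonian cycle of any planar supergraph must enter exactly once, and can traverse between any two ports. A gate can thus stand in for a vertex of arbitrary degree. Replacing vertices by gadgets is a standard step in Hamiltonicity reductions~\cite{GJT,Wig}. Here the solution may add edges of its own, so the gadget cannot rely on small edge cuts. We control it with the toughness count~\cite{Chv} that also underlies the examples above, and in part~(c) with a parity count in the style of Tutte's factor theorem~\cite{Tutte}. The new ingredient is a layered construction that attains the count with equality, remains traversable, and has linear size and degree seven.

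We do not determine the exact degree at which the problem becomes hard: our results say nothing about its complexity at maximum degree five or six. Section~\ref{sec:limits} shows that the toughness count cannot lower the bounds in (a) and (b).

\section{Preliminaries}

\subparagraph{Basic Notions.}
All graphs are finite and simple. A \emph{plane graph} is a graph with a fixed planar drawing, and a \emph{triangulation} is a maximal planar graph on at least four vertices. A triangle of a plane graph is \emph{separating} if there are vertices on both of its sides. A graph is \emph{$2$-degenerate} if it can be emptied by repeatedly deleting a vertex of degree at most two. We use the following standard facts; see~\cite{MT}.

\begin{fact}\label{fact:faces}
Let $G$ be a plane graph on at least four vertices whose faces are bounded by cycles. Then $G$ is triconnected if and only if any two face boundaries are disjoint or meet in a single vertex or a single edge. If $G$ is a triconnected planar graph or a subdivision of one, then all planar drawings of $G$ have the same facial cycles.
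\end{fact}

In particular, the facial cycles of a triconnected plane graph are induced. Moreover, two non-adjacent vertices, or any three vertices, lie on at most one common face.

\subparagraph{Book Embeddings and Subhamiltonicity.}
A graph on at least three vertices has a two-page book embedding if and only if it has a planar Hamiltonian supergraph on the same vertex set~\cite{BK}. We work with this formulation.

\begin{center}
\fbox{\parbox{0.93\textwidth}{\textsc{Subhamiltonicity} (\SH)\\[2pt]
\emph{Instance:} A graph $G$.\\
\emph{Question:} Is there a planar Hamiltonian graph $G^+\supseteq G$ with $V(G^+)=V(G)$?}}
\end{center}

Clearly \SH{} is in \NP. Our reductions start from the following fact. It combines the quadratic reduction of Garey, Johnson and Tarjan~\cite{GJT} with the linear reduction of Wigderson~\cite{Wig}; see also~\cite{GMOPR}.

\begin{fact}\label{fact:hard}
Deciding whether an $n$-vertex triangulation is Hamiltonian is \NP-complete, and cannot be done in time $2^{o(\sqrt n)}$ unless the ETH fails.
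\end{fact}

\section{Gates and Ring Systems}

This section contains the two lemmas shared by all of our reductions. The first shows that gates can replace vertices. The second supplies the paths through them.

\subsection{Replacing Vertices by Gates}

Let $\Gamma$ be a connected plane graph whose outer face is bounded by a cycle. Suppose that $d\ge3$ vertices of this cycle are designated as \emph{ports}. We call $\Gamma$ a \emph{gate} if it has the following properties.
\begin{enumerate}[(G1)]
\item Edges can be added inside the inner faces of $\Gamma$, without crossings, so that any two distinct ports are joined by a Hamiltonian path.
\item Let $G^+\supseteq\Gamma$ be a planar graph such that $G^+-V(\Gamma)$ is connected and contains a neighbor of every port. Then every Hamiltonian cycle of $G^+$ has exactly two edges leaving $V(\Gamma)$.
\end{enumerate}
Note that no drawing of $G^+$ is prescribed in (G2).

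Let $T$ be a plane triangulation. For each vertex $v$, take a gate $\Gamma_v$ with $\deg(v)$ ports, and assign the ports to the edges at $v$ in cyclic order. For each edge $uv$ of $T$, join the corresponding ports of $\Gamma_u$ and $\Gamma_v$ by an edge, called a \emph{link}. The result is a plane graph $T'$, in which the links form a matching.

\begin{lemma}\label{lem:subst}
$T'$ is subhamiltonian if and only if $T$ is Hamiltonian.
\end{lemma}
\begin{proof}
Suppose that $T$ has a Hamiltonian cycle. Its edges correspond to links, and these links meet each gate in two distinct ports. Add the edges given by (G1) to every gate, and join the two ports by a Hamiltonian path of the augmented gate. Together with the links, these paths form a Hamiltonian cycle of a planar supergraph of $T'$.

Conversely, let $H$ be a Hamiltonian cycle of a planar graph $G^+\supseteq T'$ with $V(G^+)=V(T')$. For each $v$, the graph $T-v$ is connected, and hence so is $G^+-V(\Gamma_v)$. By (G2), the vertices of $\Gamma_v$ are consecutive on $H$. Contract every gate to a single vertex and discard loops and parallel edges. This gives a planar supergraph of $T$ on $V(T)$, in which $H$ has become a Hamiltonian cycle. Since $T$ is maximal planar, this supergraph is $T$.
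\end{proof}

\subsection{Traversing a Ring System}

A \emph{ring system} consists of a vertex $w$, called the \emph{hub}, and disjoint cycles $R_0,\dots,R_t$. Each cycle alternates between black and white vertices and has at least three of each color. Every white vertex has one further edge, whose other end is its \emph{target}. We require the following.
\begin{enumerate}[(R1)]
\item The target of a white vertex of $R_i$ is a black vertex of $R_{i+1}$ if $i<t$, and is the hub if $i=t$.
\item If $i<t$, then at most two white vertices of $R_i$ have the same target, and two such vertices are at distance two on $R_i$.
\end{enumerate}

\begin{lemma}\label{lem:ring}
In a ring system, any two distinct black vertices of $R_0$ are joined by a Hamiltonian path.
\end{lemma}
\begin{proof}
We use induction on $t$. Write $R_0=(x_0,z_0,x_1,z_1,\dots,x_{m-1},z_{m-1})$ with the $x_i$ black. Let the given vertices be $x_0$ and $x_j$, where $0<j<m$. We can split $R_0$ into two paths, one starting at $x_0$ and one at $x_j$, in two ways.
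\begin{itemize}
\item Delete $z_{j-1}x_j$ and $z_{m-1}x_0$. The other ends of the paths are $z_{j-1}$ and $z_{m-1}$.
\item Delete $x_jz_j$ and $x_0z_0$. The other ends of the paths are $z_j$ and $z_0$.
\end{itemize}
If $t=0$, take either splitting and join its two white ends through the hub.

Now let $t>0$. We claim that in one of the splittings the two white ends have distinct targets. If this fails for the first splitting, then (R2) gives $j=1$ or $j=m-1$. If it also fails for the second, then either $z_{m-1},z_0,z_1$ or $z_{m-2},z_{m-1},z_0$ share a target, contrary to (R2).

By induction, the two distinct targets are joined by a Hamiltonian path of the ring system formed by $R_1,\dots,R_t$ and the hub. Attaching the two paths of $R_0$ to its ends gives the required path.
\end{proof}

\section{Gates of Bounded Degree}\label{sec:degree}

In this section we prove parts (a) and (b) of Theorem~\ref{thm:main}. Both use the same triconnected \emph{skeleton}, which has one vertex more than it has inner faces. A new vertex is placed in every inner face. The two parts differ only in how these vertices are attached.

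\subsection{The Skeleton}

Let $k\ge4$ be a power of two. The skeleton $\Sigma$ has layers $L_0,\dots,L_t$, drawn on concentric circles from the outside inwards, and a hub $w$ in the center. Any two consecutive vertices of a layer $L_j$ lie on an inner face, called a \emph{cell} of $L_j$, and every inner face is a cell of exactly one layer. The vertices of this cell in $L_{j+1}$ are its \emph{inner corners}; for $j=t$, the inner corner is $w$. A vertex of the cell in $L_{j-1}$ is its \emph{outer corner}.

\subparagraph{The First Five Layers.}
Each of $L_0,\dots,L_4$ is the concatenation, over $i\in\mathbb Z_k$, of the following blocks:
\[
L_0\colon v_i,\qquad L_1\colon a_i,a_i',\qquad L_2\colon b_i,b_i',b_i'',\qquad
L_3\colon c_i,c_i',c_i'',\qquad L_4\colon d_i,d_i',d_i''.
\]
The outer face is bounded by the cycle $(v_0,\dots,v_{k-1})$. The cells of $L_0,\dots,L_3$ are listed below, and the edges among these five layers are exactly the edges of the listed boundaries. The last two columns are used in Subsection~\ref{ssec:fill}.

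\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|l|l|l}
layer & boundary of the cell & anchors & extra anchor\\\hline
$L_0$ & $(v_i,v_{i+1},a_i',a_i)$ & $v_i,\ a_i'$ & $a_i$\\\hline
$L_1$ & $(a_i,a_i',b_i',b_i)$ & $a_i',\ b_i$ & $a_i$\\
 & $(a_i',v_{i+1},a_{i+1},b_i'')$ & $v_{i+1},\ b_i''$ & $a_i'$\\\hline
$L_2$ & $(b_i,b_i',c_i)$ & $b_i,\ b_i',\ c_i$ & none\\
 & $(b_i',a_i',b_i'',c_i')$ & $a_i',\ c_i'$ & $b_i''$\\
 & $(b_i'',a_{i+1},b_{i+1},c_i'')$ & $a_{i+1},\ c_i''$ & $b_i''$\\\hline
$L_3$ & $(c_i,b_i',c_i',d_i)$ & $b_i',\ d_i$ & $c_i'$\\
 & $(c_i',b_i'',c_i'',d_i')$ & $c_i',\ c_i''$ & $b_i''$\\
 & $(c_i'',b_{i+1},c_{i+1},d_i'')$ & $c_i'',\ c_{i+1}$ & $d_i''$
\end{tabular}
\end{center}

Every vertex of $L_0\cup\dots\cup L_3$ has degree four, and every vertex of $L_4$ has two neighbors in $L_3$.

\subparagraph{The Remaining Layers.}
Suppose that $L_j$ has been constructed, where $j\ge4$, and that any two consecutive vertices $x,x'$ of $L_j$ have a unique common neighbor $o$ in $L_{j-1}$. We join $x$ and $x'$ to a vertex $y$ further inside, which creates the cell $(x,o,x',y)$. The vertex $y$ is chosen as follows.
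\begin{itemize}
\item If $j=4$, each cell has its own vertex $y\in L_5$.
\item If $j\ge5$ and $|L_j|>6$, the cells are grouped into consecutive pairs, and each pair shares one vertex $y\in L_{j+1}$.
\item If $|L_j|=6$, all six cells share the hub, and we set $t=j$.
\end{itemize}
In the first two cases, consecutive vertices of $L_{j+1}$ again have a unique common neighbor in $L_j$. We have $|L_4|=|L_5|=3k\ge12$, after which the sizes halve. Hence $t\ge6$ and $\Sigma$ has $\bigoh(k)$ vertices. The degree in $\Sigma$ is at most four on $L_0,\dots,L_5$, at most five on the later layers, and six at the hub.

The following properties are immediate from the construction.
\begin{enumerate}[(S1)]
\item Each layer has as many cells as vertices. Thus $\Sigma$ has $|V(\Sigma)|-1$ inner faces.
\item Each cell has at most one outer corner, and no vertex is the outer corner of two cells.
\item A vertex other than the hub is an inner corner of at most two cells. If there are two, they are consecutive and have no other inner corner.
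\end{enumerate}

\begin{lemma}\label{lem:skeleton}
$\Sigma$ is triconnected, and its only triangles are the cells $(b_i,b_i',c_i)$.
\end{lemma}
\begin{proof}
We check the condition of Fact~\ref{fact:faces}. The outer face meets a cell of $L_0$ in an edge, a cell of $L_1$ in at most one vertex, and no other cell. Cells whose layers differ by at least two can share only the outer corner of the deeper cell.

Two cells of the same layer have no common outer corner, by (S2). They share at most one vertex of that layer and, by (S3), at most one inner corner. If they share both, then this inner corner is the only one in either cell, so the two shared vertices form an edge of both boundaries.

Finally, let $F$ be a cell of $L_j$ and $F'$ a cell of $L_{j+1}$. If they share two vertices of $L_{j+1}$, these are $a_i,a_i'$ or $b_i,b_i'$. Then $F'$ has no outer corner, and the cells meet in an edge. Otherwise they share at most one vertex $y\in L_{j+1}$ and possibly the outer corner $o$ of $F'$. If they share both, then $oy$ is an edge of $F'$. It is also an edge of $F$. This is clear if $F$ has one inner corner. The cells with two inner corners are those in the first two rows of the table, and their diagonals are not edges of $\Sigma$.

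For the second statement, regard the hub as layer $t+1$. Every edge joins consecutive layers, except for the edges $v_iv_{i+1}$, $a_ia_i'$ and $b_ib_i'$. So every triangle contains one of these edges. The ends of $v_iv_{i+1}$ have no common neighbor, since $k\ge4$, and neither do the ends of $a_ia_i'$. The only common neighbor of $b_i$ and $b_i'$ is $c_i$.
\end{proof}

\subsection{Filling the Cells}\label{ssec:fill}

The table assigns \emph{anchors} and an \emph{extra anchor} to the cells of $L_0,\dots,L_3$. For a cell of $L_j$ with $j\ge4$, the anchors are its two vertices in $L_j$. Its extra anchor is its inner corner if $j=4$, and its outer corner if $j\ge5$. In every quadrilateral cell, the two anchors are opposite corners.

Let $\Gamma^{\mathrm a}_k$ be obtained from $\Sigma$ by placing a new vertex, the \emph{center}, in every cell and joining it to the anchors of the cell. Let $\Gamma^{\mathrm b}_k$ be obtained by also joining each center to the extra anchor of its cell, if there is one.

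\begin{lemma}\label{lem:gate}
With any set of at least three vertices of $L_0$ as ports, both $\Gamma^{\mathrm a}_k$ and $\Gamma^{\mathrm b}_k$ are gates.
\end{lemma}
\begin{proof}
For (G1), join each center to all corners of its cell. The vertices of $L_j$ and the centers of its cells now form a cycle $R_j$. Color the former black and the latter white, and let the target of a center be an inner corner of its cell. By (S3), this defines a spanning ring system. Lemma~\ref{lem:ring} gives the required paths.

For (G2), let $G^+$ be as in the definition and fix any planar drawing of it. By Lemma~\ref{lem:skeleton}, the subgraph $\Sigma$ has the same facial cycles as in our construction. Each center has three neighbors, or two non-adjacent neighbors, on the boundary of its cell. By Fact~\ref{fact:faces}, it is drawn inside that cell. Let $U$ be the set of vertices outside the gate. Since $G^+[U]$ is connected and has three neighbors in $L_0$, all of $U$ lies in the face bounded by $L_0$.

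Put $S=V(\Sigma)$. We have shown that, in $G^+$, every center has all of its neighbors in $S$, and that every edge leaving $U$ ends in $S$. A Hamiltonian cycle has $2|S|$ edge ends at $S$. By (S1), the edges at the centers use $2(|S|-1)$ of them. Hence at most two edges of the cycle leave $U$. Since $U\neq\emptyset$, exactly two do.
\end{proof}

\begin{lemma}\label{lem:degree}
Attach one link to each vertex of $L_0$. Then all degrees are at most $7$ in $\Gamma^{\mathrm a}_k$ and at most $8$ in $\Gamma^{\mathrm b}_k$. In both graphs, $b_i$, $b_i'$ and $c_i$ have degree $6$.
\end{lemma}
\begin{proof}
The table gives the number of cells of $L_0,\dots,L_3$ of which a vertex is an anchor:
\[
\begin{array}{cccccccccccc}
v_i&a_i&a_i'&b_i&b_i'&b_i''&c_i&c_i'&c_i''&d_i&d_i'&d_i''\\\hline
2&1&3&2&2&1&2&2&3&1&0&0
\end{array}
\]
In addition, each vertex of $L_j$ with $j\ge4$ is an anchor of two cells of $L_j$. In $\Gamma^{\mathrm a}_k$, the degree is therefore $4+2+1$ on $L_0$, counting the link. It is at most $4+3$ on $L_1,\dots,L_4$ and at most $5+2$ on the later layers. The hub has degree six, and the centers have degree at most three.

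The vertices $v_i,b_i,b_i',c_i$ and the hub are never extra anchors, so they have the same degree in $\Gamma^{\mathrm b}_k$. A vertex of $L_1\cup\dots\cup L_5$ has at most four skeleton edges and lies on at most four cells, so its degree is at most eight. A vertex of a later layer is an extra anchor at most once, by (S2), so its degree is at most $7+1$.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Let $T$ be an $n$-vertex triangulation. For each vertex $v$, let $k(v)$ be the least power of two that is at least $\max\{4,\deg(v)\}$. Replace $v$ by $\Gamma^{\mathrm a}_{k(v)}$ for part (a) and by $\Gamma^{\mathrm b}_{k(v)}$ for part (b), using any $\deg(v)$ vertices of $L_0$ as ports. The resulting graph $T'$ is computable in polynomial time and has $\bigoh(\sum_v\deg(v))=\bigoh(n)$ vertices. By Lemmas~\ref{lem:subst} and~\ref{lem:gate}, it is subhamiltonian if and only if $T$ is Hamiltonian. In view of Fact~\ref{fact:hard} and Lemma~\ref{lem:degree}, it only remains to check connectivity and separating triangles.

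Let $T_0$ be the subgraph of $T'$ formed by the skeletons and the links. After deleting two vertices of $T_0$, each skeleton remains connected, and at most two links are lost. Since $T$ is $3$-edge-connected, $T_0$ is triconnected. Adding a vertex with three neighbors preserves triconnectivity, so $T'$ is triconnected in part (b). In part (a), each center of degree two subdivides a diagonal of its cell. These diagonals are distinct and are not edges of $T_0$, by Fact~\ref{fact:faces}. So $T'$ is a subdivision of a triconnected graph.

The links form a matching, so every triangle of $T'$ lies within a gate. A triangle through a center consists of the center and an edge of its cell, and therefore bounds a face. By Lemma~\ref{lem:skeleton}, the separating triangles are exactly the triangles $(b_i,b_i',c_i)$. They are pairwise disjoint, and their vertices have degree six.
\end{proof}

\section{Two-Degenerate Gates}\label{sec:sparse}

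We now prove part (c) of Theorem~\ref{thm:main}. The skeleton of Section~\ref{sec:degree} is too dense for this purpose. We use a gate in which most of the separating is done by paths of length two, and in which a parity argument makes up for the missing edges.

Let $d\ge3$ and $k=2d$. Start with a cycle $(v_0,\dots,v_{k-1})$, whose ports are the vertices of even index, and a hub $w$ inside it. For each $i\in\mathbb Z_k$, add:
\begin{itemize}
\item three vertices $p_i^-,p_i,p_i^+$, each adjacent to $v_i$ and $w$, drawn in this order around $w$;
\item a vertex $u_i$ adjacent to $v_i$ and $v_{i+1}$, and a vertex $r_i$ adjacent to $u_i$ and $w$, both drawn between $p_i^+$ and $p_{i+1}^-$;
\item inside the triangle $(v_i,v_{i+1},u_i)$, a vertex $z_i$ adjacent to $v_i$ and $v_{i+1}$, and a vertex $s_i$ adjacent to $z_i$ and $u_i$.
\end{itemize}
Call this plane graph $\Gamma^{\mathrm c}_d$. We write
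\[
S=\{v_0,\dots,v_{k-1},w\},\qquad Z_i=\{z_i,s_i\},\qquad K_i=\{p_i^+,u_i,r_i,p_{i+1}^-\}.
\]

\begin{lemma}\label{lem:sparse}
$\Gamma^{\mathrm c}_d$ is a gate.
\end{lemma}
\begin{proof}
For (G1), add the edges $s_iv_i$, $s_iv_{i+1}$, $p_ip_i^-$ and $p_ip_i^+$. Also join each of $p_i^+$ and $p_{i+1}^-$ to both $u_i$ and $r_i$. All of these edges can be drawn in inner faces without crossings.

Treat each $Z_i$ and each $K_i$ as a single vertex. We obtain a ring system with hub $w$ and rings
\[
R_0=(v_0,Z_0,v_1,Z_1,\dots),\qquad R_1=(K_0,p_1,K_1,p_2,\dots).
\]
Here the $Z_i$ and the $p_i$ are white, and the target of $Z_i$ is $K_i$. Lemma~\ref{lem:ring} gives a Hamiltonian path between any two ports, which we now expand. The path enters and leaves $K_i$ at two distinct vertices among $u_i,p_i^+,p_{i+1}^-$. Any two of these are joined by a path with vertex set $K_i$, as shown by
\[
(p_i^+,u_i,r_i,p_{i+1}^-),\qquad (u_i,p_{i+1}^-,r_i,p_i^+),\qquad (u_i,p_i^+,r_i,p_{i+1}^-).
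\]
The two neighbors of $Z_i$ on the path are among $v_i,v_{i+1},u_i$. One of them is adjacent to $z_i$, and the other is adjacent to $s_i$. So $Z_i$ can be expanded as well.

For (G2), let $G^+$ be as in the definition and fix any planar drawing of it. Deleting all $p_i^-$ and $p_i^+$ from the gate leaves a subdivision of a triconnected graph, namely of a wheel with two vertices stacked into each triangular face. Its facial cycles are thus determined. The only faces containing both $v_i$ and $w$ are the two along the path $(v_i,p_i,w)$. Hence, after renaming the interchangeable vertices $p_i^-,p_i,p_i^+$ for each $i$, the gate has the faces of our construction. The vertices outside the gate induce a connected graph with three neighbors on the outer cycle, so they all lie in the outer face.

By inspecting the faces, we see that every edge of $G^+$ leaving the gate is incident with $S$, and that:
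\begin{itemize}
\item the neighbors of $p_i$ lie in $S\cup\{p_i^-,p_i^+\}$;
\item every edge leaving $Z_i$ ends in $S\cup\{u_i\}$;
\item every edge leaving $K_i\cup Z_i$ ends in $S$, or is one of $p_i^+p_i$ and $p_{i+1}^-p_{i+1}$.
\end{itemize}

Let $H$ be a Hamiltonian cycle of $G^+$. Let $\alpha_i$ be the number of edges of $H$ among $p_i^+p_i$ and $p_{i+1}^-p_{i+1}$. Let $\sigma_i$ be the number of edges of $H$ between $K_i\cup Z_i$ and $S$. We claim that $\sigma_i\ge\alpha_i$.

The sum $\sigma_i+\alpha_i$ counts the edges of $H$ leaving $K_i\cup Z_i$, so it is even. The claim can therefore fail only if $\alpha_i=2$ and $\sigma_i=0$. In that case, at least two edges of $H$ leave $Z_i$, and all of them end at $u_i$. Then no edge of $H$ leaves $Z_i\cup\{u_i\}$, which is impossible. This proves the claim.

The vertices $p_0,\dots,p_{k-1}$ send $2k-\sum_i\alpha_i$ edges of $H$ to $S$. By the claim, at least $2k$ edges of $H$ join $S$ to the rest of the gate. There are $2k+2$ edge ends at $S$, so at most two edges of $H$ leave the gate. Hence exactly two do.
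\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Replace each vertex $v$ of an $n$-vertex triangulation $T$ by $\Gamma^{\mathrm c}_{\deg(v)}$. The resulting graph $T'$ has $\bigoh(n)$ vertices. By Lemmas~\ref{lem:subst} and~\ref{lem:sparse}, it is subhamiltonian if and only if $T$ is Hamiltonian.

To see that $T'$ is $2$-degenerate, delete the following vertices from all gates, in this order: the vertices $p_i^-,p_i,p_i^+,r_i,s_i$; the $z_i$; the $u_i$; the hubs; the $v_i$ of odd index; the ports. Each vertex has degree at most two when it is deleted. Fact~\ref{fact:hard} completes the proof.
\end{proof}

\section{The Limits of Counting}\label{sec:limits}

Let $G$ be a plane graph and let $S\subseteq V(G)$ be nonempty. Call a face of $G[S]$ \emph{occupied} if it contains a vertex of $G$, and let $\varphi(S)$ be the number of occupied faces. If $\varphi(S)>|S|$, then the drawing cannot be extended to a planar Hamiltonian graph, since deleting $S$ from a cycle leaves at most $|S|$ paths. The gates of Section~\ref{sec:degree} work because $\varphi(S)=|S|$ holds for their skeletons. We show that with one degree less the strict inequality never holds, and equality allows only a few ports. Similar counts in terms of the number of $3$-cuts appear in~\cite{BZ}.

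For a face $f$ of $G[S]$, let $\ell(f)$ be the total length of its boundary walks. Let $a(f)$ be the number of edges joining $S$ to vertices inside $f$.

\begin{theorem}\label{thm:limits}
Let $G$ be a plane graph and let $S\subseteq V(G)$ satisfy $\varphi(S)\ge2$.
\begin{enumerate}[(i)]
\item Suppose that $G$ is a subdivision of a triconnected graph and has maximum degree at most $6$. Then $\varphi(S)\le|S|$. If equality holds, then $a(f)\le3$ for every occupied face $f$.
\item Suppose that $G$ is triconnected and has maximum degree at most $7$. Then $\varphi(S)\le|S|$. If equality holds and $G[S]$ is connected, then $a(f)\le7$ for every occupied face $f$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\varphi=\varphi(S)$. Summing over all faces of $G[S]$, we have
\[
\sum_{v\in S}\deg(v)=\sum_f\bigl(\ell(f)+a(f)\bigr)=2|E(G[S])|+\sum_f a(f).
\]
Let $c$ be the number of components of $G[S]$, and let $c_f$ be the number of those on the boundary of $f$. For an occupied face $f$ and such a component, the edges going from the component into $f$ form an edge cut of $G$. Hence $a(f)\ge2c_f$ in case (i), and $a(f)\ge3c_f$ in case (ii).

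(i) Since $G[S]$ has at least two faces, $\ell(f)\ge3$ for each of them. We claim that $\ell(f)+a(f)\ge6$ if $f$ is occupied. Otherwise $f$ is bounded by a triangle, and the vertices inside it are attached by exactly two edges. These end at distinct vertices $x,y$ of the triangle, because $G$ is biconnected. All three vertices of the triangle belong to the underlying triconnected graph. If a vertex inside $f$ also belongs to that graph, then $\{x,y\}$ separates it from the third vertex of the triangle. If not, the vertices inside $f$ subdivide a second edge between $x$ and $y$. Both are impossible, which proves the claim.

It follows that $6\varphi\le6|S|$. If equality holds, then $\ell(f)+a(f)=6$ for every occupied face, and so $a(f)\le3$.

(ii) Euler's formula gives $|E(G[S])|\ge|S|+\varphi-1-c$. The sum of $c_f-1$ over all faces is $c-1$, and unoccupied faces have $c_f=1$. Hence $\sum_f a(f)\ge3(\varphi+c-1)$, and
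\[
7|S|\ge2(|S|+\varphi-1-c)+3(\varphi+c-1)\ge2|S|+5\varphi-4 .
\]
Thus $\varphi\le|S|$. If $\varphi=|S|$ and $c=1$, the same count for a fixed occupied face $f$ gives
\[
7|S|\ge2(2|S|-2)+3(|S|-1)+a(f),
\]
that is, $a(f)\le7$.
\end{proof}

Apply the theorem with $f$ the outer face of a skeleton. A gate certified by the count of Lemma~\ref{lem:gate} has at most three ports at maximum degree six, and at most seven ports in a triconnected graph of maximum degree seven. In both cases, a single vertex does at least as well.

\section{Concluding Remarks}

Theorem~\ref{thm:main} shows that the $2^{\bigoh(\sqrt n)}$ bound for two-page book embedding is tight on planar graphs of maximum degree seven and on $2$-degenerate planar graphs. It also completes the classification of triconnected graphs by the degrees on their separating triangles.

The main question that we could not resolve is maximum degree six. Theorem~\ref{thm:limits} excludes the classical obstruction there, and we conjecture that every planar graph of maximum degree six is subhamiltonian. This would make seven the exact threshold. The theorem is only evidence for the conjecture, since non-Hamiltonicity can have causes other than the toughness count. The corresponding question for triconnected graphs is whether maximum degree seven guarantees a two-page book embedding.

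\begin{thebibliography}{99}
\bibitem{Bau} F.~Bauern\"oppel. Degree bounded vertex- and page-embeddings. In \emph{Fundamentals of Computation Theory}, 1987.
\bibitem{BGR} M.~A. Bekos, M.~Gronemann, and C.~N. Raftopoulou. Two-page book embeddings of 4-planar graphs. \emph{Algorithmica}, 75, 2016.
\bibitem{BK} F.~Bernhart and P.~C. Kainen. The book thickness of a graph. \emph{J. Combin. Theory Ser. B}, 27, 1979.
\bibitem{BZ} G.~Brinkmann and C.~T. Zamfirescu. Polyhedra with few 3-cuts are hamiltonian. arXiv:1606.01693.
\bibitem{Chv} V.~Chv\'atal. Tough graphs and Hamiltonian circuits. \emph{Discrete Math.}, 5, 1973.
\bibitem{FOP} H.~de Fraysseix, P.~Ossona de Mendez, and J.~Pach. A left-first search algorithm for planar graphs. \emph{Discrete Comput. Geom.}, 13, 1995.
\bibitem{GMOPR} R.~Ganian, H.~M\"uller, S.~Ordyniak, G.~Paesani, and M.~Rychlicki. A tight subexponential-time algorithm for two-page book embedding. In \emph{ICALP}, 2024.
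\bibitem{GJT} M.~R. Garey, D.~S. Johnson, and R.~E. Tarjan. The planar Hamiltonian circuit problem is NP-complete. \emph{SIAM J. Comput.}, 5, 1976.
\bibitem{Heath} L.~S. Heath. \emph{Algorithms for Embedding Graphs in Books}. PhD thesis, University of North Carolina, 1985.
\bibitem{HK} M.~Hoffmann and B.~Klemz. Triconnected planar graphs of maximum degree five are subhamiltonian. In \emph{ESA}, 2019.
\bibitem{KO} P.~C. Kainen and S.~Overbay. Extension of a theorem of Whitney. \emph{Appl. Math. Lett.}, 20, 2007.
\bibitem{MT} B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.
\bibitem{RV} S.~Rengarajan and C.~E. Veni Madhavan. Stack and queue number of 2-trees. In \emph{COCOON}, 1995.
\bibitem{Tutte} W.~T. Tutte. The factors of graphs. \emph{Canad. J. Math.}, 4, 1952.
\bibitem{Wig} A.~Wigderson. The complexity of the Hamiltonian circuit problem for maximal planar graphs. Technical Report 298, Princeton University, 1982.
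\end{thebibliography}

\end{document}
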